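\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DS}{D_\Sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Uniform bounds and open cores in definably complete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a definably complete expansion of an ordered group in which every definable subset of $M$ is a union of an open set and finitely many discrete sets. We show that the number of discrete sets is bounded in definable families. This extends a theorem of Farris and Hieronymi for the real field, and it fails for expansions of $(\RR,<)$. If the hypothesis is imposed only on closed sets, the conclusion holds for the open core. Over $\RR$ the bound extends to transfinite Cantor-Bendixson ranks. The same method proves the conjecture that an expansion of the real field which does not define $\ZZ$ has noiseless open core.
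\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\M=(M,<,+,\dots)$ is an expansion of a densely ordered group, and definable means definable in $\M$ with parameters. We always assume that $\M$ is \textbf{definably complete}: every nonempty bounded definable subset of $M$ has a supremum in $M$. This is automatic for expansions of $(\RR,<,+)$, and we write $M=\RR$ to indicate that case.

Knight, Pillay and Steinhorn \cite{KPS} proved that in an o-minimal structure the number of points and intervals making up a set is bounded in definable families. Miller \cite{M05} asked for an analogue in a wider setting. In the terminology of \cite{FH}, $\M$ is \textbf{d-minimal} if each definable subset of $M$ is the union of an open set and finitely many discrete sets. It is \textbf{strongly d-minimal} if for each definable $A\subseteq M^{n+1}$ there is $N\in\NN$ such that every fiber $A_x$ is the union of an open set and $N$ discrete sets. The basic example is the real field with a predicate for $2^{\ZZ}$ \cite{vdD}. The general theory in \cite{M05} and \cite{For} rests on the strong notion.

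Farris and Hieronymi \cite{FH} recently showed that the two notions agree for expansions of the real field. They expect the same for definably complete expansions of ordered fields, and defer that case to later work. We prove it here, without using multiplication.

\begin{thm}\label{thm:uniform}
If $\M$ is d-minimal, then $\M$ is strongly d-minimal. Hence every structure elementarily equivalent to $\M$ is d-minimal.
\end{thm}

Addition cannot be removed as well: Section \ref{sec:example} gives a d-minimal expansion of $(\RR,<)$ that is not strongly d-minimal.

The hypothesis can be restricted to closed sets. The \textbf{open core} $\M^\circ$ is the structure on $M$ generated by the definable open subsets of all $M^n$; see \cite{MS,DMS}. Miller and Speissegger \cite{MS} showed that o-minimality of the open core of an expansion of the real field can be tested on open subsets of the line. We obtain the d-minimal counterpart.

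\begin{thm}\label{thm:core}
Suppose that every closed definable subset of $M$ without interior is a finite union of discrete sets. Then $\M^\circ$ is strongly d-minimal.
\end{thm}

Both results come from a statement in which no rank is assumed to be finite. We say $\M$ is \textbf{noiseless} if every definable subset of $M$ has interior or is nowhere dense. A \textbf{Cantor set} is a nonempty closed bounded subset of $M$ with no interior and no isolated points. We write $\rk$ for Cantor-Bendixson rank, which is allowed to be transfinite when $M=\RR$.

\begin{thm}\label{thm:rank}
Suppose that $\M$ is noiseless and defines no Cantor set. Let $A\subseteq M^{n+1}$ be definable. Then there is a single closed nowhere dense definable $B\subseteq M$ such that $\rk(\bd(A_x))\le\rk(B)$ for all $x\in M^n$.
\end{thm}

For $M=\RR$ the hypothesis says that every definable subset of $\RR$ has interior or is countable. If in such a structure all countable closed definable subsets of $\RR$ have rank below a limit ordinal $\lambda$, then the ranks in each definable family of such sets are bounded below $\lambda$. The theorem of \cite{FH} is the case $\lambda=\omega$ over the real field.

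To derive Theorem \ref{thm:core} we need to know that the open core is noiseless. An expansion of $(\RR,<,+)$ is \textbf{type A} if no somewhere dense definable subset of $\RR$ carries a definable order of type $\omega$. By a theorem of Hieronymi \cite{H10}, in the form recorded in \cite{Wal}, an expansion of the real field is type A exactly when it does not define $\ZZ$.

\begin{thm}\label{thm:noise}
The open core $\M^\circ$ is noiseless in each of the following cases:
\begin{enumerate}
\item $\M$ defines no Cantor set;
\item $M=\RR$ and $\M$ is type A.
\end{enumerate}
In particular, an expansion of the real field by closed sets defines $\ZZ$ or is noiseless.
\end{thm}

Statement (2) is \cite[Conjecture 1]{Wal}, where it is called the main conjecture on expansions of $(\RR,<,+)$. Fornasiero, Hieronymi and Walsberg \cite{FHW} proved the conclusion for projections of constructible sets. The conjecture was known for NIP structures by Walsberg \cite{Wal}, for $\mathrm{NTP}_2$ structures by And\'ujar Guerrero \cite{AG}, and for expansions of o-minimal structures by closed zero-dimensional sets (see \cite{Wal}, which builds on \cite{FM}).

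We do not use the grid decomposition of \cite{FH}. Our main tool is Proposition \ref{prop:regular}: away from a nowhere dense set of parameters, a closed nowhere dense set varies continuously and its gaps do not change their order of size. Three ideas in the proof of Theorem \ref{thm:rank} are adapted from \cite{FH}: the rank is constant over suitable connected sets, an interval of parameters may be replaced by its midpoint, and the fibers over a small set may be merged into one set. We do not know whether definable completeness can be omitted from Theorem \ref{thm:uniform}, or whether Theorem \ref{thm:noise}(2) extends beyond $\RR$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topology}
Fix an element $1>0$ of $M$. We use the maximum norm on $M^n$. A \textbf{box} is a nonempty product of bounded open intervals, and $M^0$ is a point. A definable set is \textbf{compact} if it is closed and bounded. A \textbf{chain} is a definable family of sets, indexed by an interval, that is increasing or decreasing. For $A\subseteq M^d\times M^m$ we write $\pi(A)$ for the projection to $M^d$, and $A|V$ for $A\cap(V\times M^m)$. A statement holds for \textbf{generic} $x\in M^d$ if it holds on a dense open definable set.

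\begin{fact}[\cite{M01}]\label{fact:dc}
The group $(M,+)$ is abelian and divisible. Intervals are definably connected. Continuous definable images of compact sets are compact. A chain of nonempty compact sets has nonempty intersection.
\end{fact}

We often use the following consequence. If $V$ is open, and the definable set $C$ is closed in $V\times M^m$ and bounded over a neighborhood of each point of $V$, then $\pi(C)$ is closed in $V$.

A \textbf{gap} of a closed definable $X\subseteq M$ is a maximal open interval disjoint from $X$. By definable completeness, the gaps partition $M\setminus X$.

\begin{lem}\label{lem:pigeon}
Let $C\subseteq M^d\times[-r,r]^m$ be definable, with $\pi(C)$ somewhere dense.
\begin{enumerate}
\item If $m=1$, there is $c\in M$ such that $\pi(C\cap(M^d\times I))$ is somewhere dense for every open interval $I\ni c$.
\item For each $\ep>0$ there is a box $J$ with sides at most $\ep$ such that $\pi(C\cap(M^d\times J))$ is somewhere dense.
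\end{enumerate}
\end{lem}
\begin{proof}
Let $c$ be the supremum of all $u$ such that $\pi(\{(x,y)\in C:y_1\le u\})$ is nowhere dense. A union of two nowhere dense sets is nowhere dense. So $\pi(\{(x,y)\in C:y_1\in I\})$ is somewhere dense for every open interval $I\ni c$. This gives (1), and (2) follows by treating the coordinates in turn.
\end{proof}

\subsection{Cantor-Bendixson rank}
For $X\subseteq M$ let $X'$ be the set of non-isolated points of $X$. Set $X^{(0)}=X$ and $X^{(\alpha+1)}=(X^{(\alpha)})'$, and take intersections at limit stages. \emph{The letter $\alpha$ ranges over all ordinals if $M=\RR$, and over $\NN$ otherwise.} We let $\rk(X)$ be the least $\alpha$ with $X^{(\alpha)}=\emptyset$, and $\infty$ if there is none. Derivatives are monotone in $X$ and commute with intersection with open sets.

\begin{fact}\label{fact:discrete}
A set $X\subseteq M$ is a union of $N$ discrete sets if and only if $X^{(N)}=\emptyset$.
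\end{fact}
\begin{proof}
The sets $X^{(k)}\setminus X^{(k+1)}$ are discrete, which gives one direction. For the other, let $X$ be a union of $N$ discrete sets and let $x\in X$. On a punctured neighborhood of $x$, the set $X$ is a union of $N-1$ discrete sets. By induction $X^{(N-1)}$ misses this punctured neighborhood, so $x\notin X^{(N)}$.
\end{proof}

Thus a d-minimal structure is noiseless and defines no Cantor set. If $\M$ defines no Cantor set, then every nonempty nowhere dense definable $X\subseteq M$ has an isolated point. Otherwise $\cl(X\cap I)$ would be a Cantor set for any bounded open interval $I$ meeting $X$.

\subsection{Type A structures}
For general $M$, we say $\M$ is \textbf{type A} if there is no definable $\delta:M\to M_{\ge0}$ such that $\{x:\delta(x)>0\}$ is somewhere dense and
\begin{equation}\label{eq:sep}
|x-y|\ge\min\{\delta(x),\delta(y)\}\qquad\text{for all }x\ne y.
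\end{equation}
For $M=\RR$ this agrees with the earlier definition. Given $\delta$, the order $\prec$ in the next proof has type $\omega$. Given an order of type $\omega$ on $X$, let $\delta(x)$ be the distance from $x\in X$ to its predecessors, with $\delta=1$ at the first element and $\delta=0$ off $X$.

The next lemma should be compared with the constructions from dense $\omega$-orders in Hieronymi and Walsberg \cite{HW}.

\begin{lem}\label{lem:cantor}
If $\M$ defines no Cantor set, then $\M$ is type A.
\end{lem}
\begin{proof}
Suppose that $\delta$ satisfies \eqref{eq:sep} and that $X:=\{x\in(p,q):\delta(x)>0\}$ is dense in $(p,q)$. Order $X\cup\{p,q\}$ as follows. First come $p$ and $q$. For $x,y\in X$, put $x\prec y$ if $\delta(x)>\delta(y)$, or if $\delta(x)=\delta(y)$ and $x<y$. By \eqref{eq:sep}, each initial segment $\{w:w\preceq z\}$ is compact and discrete. So every nonempty definable subset of $X$ has a $\prec$-least element, namely the leftmost point at which $\delta$ is maximal.

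A \emph{node} is an interval $(a,b)$ with $a<b$ in $X\cup\{p,q\}$ such that $a,b\prec x$ for all $x\in X\cap(a,b)$. For a node $\sigma=(a,b)$, let $m$ be the $\prec$-least point of $X\cap\sigma$. The \emph{children} $\sigma0:=(a,m)$ and $\sigma1:=(m,b)$ are again nodes. We note four properties.
\begin{enumerate}
\item[(a)] Two nodes are disjoint or nested. Indeed, if $(a,b)$ and $(a',b')$ were nodes with $a<a'<b<b'$, then $b\prec a'\prec b$.
\item[(b)] A node $\tau\subsetneq\sigma$ lies in $\sigma0$ or in $\sigma1$. Indeed, $\tau$ has an endpoint $e\in\sigma$, and $m\preceq e$ gives $m\notin\tau$.
\item[(c)] If $\sigma i=\rho j$, then $\sigma=\rho$ and $i=j$. This follows from (a) and (b).
\item[(d)] Each $a\in X$ is the left endpoint of arbitrarily short nodes. Given $z\in X$ with $z>a$, take an initial segment containing $a$ and $z$, and let $b\le z$ be its next element to the right of $a$. Then $(a,b)$ is a node.
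\end{enumerate}
Call the nodes $\eta010$ \emph{removed}. By (d), their union is dense in $(p,q)$. Call a node \emph{alive} if it is contained in no removed node. By (a), the endpoints of an alive node lie in no removed node. By (a) and (b), a child of an alive node is alive or removed. So by (c), if $\tau$ is alive then so are $\tau1$ and $\tau11$.

Let $P$ be the set of left endpoints of alive nodes of the form $\rho11$. It is definable and nowhere dense. It is nonempty because $(p,q)$ is alive. We show that $P$ has no isolated point, so that $\cl(P)$ is a Cantor set.

Let $\sigma=\rho11$ be alive with left endpoint $a$, and let $\tau\subseteq\sigma$ be a node with left endpoint $a$. Suppose $\tau\subseteq\eta010$. Since $\sigma$ is alive, $\eta010\subsetneq\sigma$. So $a$ is the left endpoint of $\eta010$ and of $\eta01$, and $a\in\eta0$. By (a) and (b) we get $\sigma\subseteq\eta01$, and then $\sigma=\eta01$ by (b). This contradicts (c). Hence $\tau$ is alive, and the left endpoint of $\tau11$ lies in $P\cap\tau$. By (d), $a$ is not isolated in $P$.
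\end{proof}

\subsection{$\DS$ sets}
A set is $\DS$ if it is a coordinate projection of a locally closed definable set. Call a set \textbf{quiet} if it has interior or is nowhere dense. Consider the statement
\begin{enumerate}
\item[$(\mathrm B)_d$] the union of a chain of nowhere dense subsets of $M^d$ is nowhere dense.
\end{enumerate}
For $M=\RR$, Proposition \ref{prop:baire} below is essentially the strong Baire category theorem \cite[Theorem 4.1]{FHW}. For definably complete fields see \cite{H13,FoH}. Versions of Lemma \ref{lem:fiber}(2) appear in \cite[Main Lemma]{M05} and \cite{For}. We give proofs because we need these results for groups.

\begin{lem}\label{lem:fiber}
Assume $(\mathrm B)_d$.
\begin{enumerate}
\item Every $\DS$ subset of $M^d$ is quiet.
\item Let $A\subseteq M^d\times M^m$ be definable, and suppose that $\pi(A\cap B)$ is quiet for every box $B$. Then $\cl(A)_x=\cl(A_x)$ for generic $x$. In particular, this holds if $A$ is $\DS$.
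\item If $F\subseteq M^d\times M$ is closed, nowhere dense and definable, then $F_x$ is nowhere dense for generic $x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A locally closed definable set $L$ is the union over $r,s>0$ of the compact sets $\{p\in\cl(L):|p|\le r,\ \dist(p,\cl(L)\setminus L)\ge s\}$. Their projections are closed. If none has interior, apply $(\mathrm B)_d$ first in $s$ and then in $r$.

(2) For $r,\ep>0$ let
\[
C:=\{(x,y)\in\cl(A):|y|\le r,\ \dist(y,A_x)\ge\ep\}.
\]
Applying $(\mathrm B)_d$ twice, it suffices to show that $\pi(C)$ is nowhere dense. Suppose not. Lemma \ref{lem:pigeon} gives boxes $U$ and $J$, the sides of $J$ less than $\ep$, such that $\pi(C\cap(U\times J))$ is dense in $U$. As $C\subseteq\cl(A)$, the set $\pi(A\cap(U\times J))$ is also dense in $U$, and hence has interior. So for some $x$ both $A_x$ and $C_x$ meet $J$. This contradicts the definition of $C$.

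(3) As before, it suffices to show that $C:=\{(x,y):|y|\le r,\ [y-\ep,y+\ep]\subseteq F_x\}$ has nowhere dense projection. Otherwise Lemma \ref{lem:pigeon} gives an interval $J$ with $J\subseteq F_x$ for a somewhere dense set of $x$. Then the closed set $F$ has interior.
\end{proof}

\begin{prop}\label{prop:baire}
If $\M$ is type A, then $(\mathrm B)_d$ holds for all $d$.
\end{prop}
\begin{proof}
The case $d=0$ is trivial. Let $(X_t)$ be a chain of nowhere dense sets with union $X$. We may assume that the $X_t$ are closed and increasing, and that $t$ ranges over an interval $[t_0,\beta)$ with $\beta\in M\cup\{\infty\}$.

First let $d=1$. For $x\in X$ put $f(x):=\inf\{t:x\in X_t\}$. Let $\delta(x)$ be the supremum of all $\ep\in(0,1]$ such that
\[
f\ge f(x)\text{ on }X\cap(x-\ep,x)\qquad\text{and}\qquad f>f(x)\text{ on }X\cap(x,x+\ep).
\]
Put $\delta(x):=0$ if there is no such $\ep$ or if $x\notin X$. Then \eqref{eq:sep} holds, since a violation with $x<y$ would give $f(y)>f(x)\ge f(y)$.

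Let $I$ be an open interval meeting $X$. Choose $e\in I\cap X_t$ and $t'\in(t,\beta)$, and then $a<e<b$ in $I\setminus X_{t'}$. Let $s:=\inf\{u:X_u\cap[a,b]\ne\emptyset\}$. The compact set $\bigcap_{u>s}X_u\cap[a,b]$ is nonempty by Fact \ref{fact:dc}. It omits $a$ and $b$, and it consists of the points where $f$ attains its minimum $s$ on $X\cap[a,b]$. So $\delta$ is positive at its largest element. Thus $\{x:\delta(x)>0\}$ is dense in $X$. Since $\M$ is type A, $X$ is nowhere dense.

Now assume $(\mathrm B)_d$ and let $X\subseteq M^d\times M$. By Lemma \ref{lem:fiber}(3) and $(\mathrm B)_d$, for generic $x$ all the fibers $(X_t)_x$ are nowhere dense. For such $x$, the fiber $X_x$ is nowhere dense by $(\mathrm B)_1$. For each box $B$, the set $\pi(X\cap B)$ is the union of a chain of $\DS$ sets, so it is quiet. By Lemma \ref{lem:fiber}(2), $\cl(X)_x$ has no interior for generic $x$. Hence $\cl(X)$ has no interior.
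\end{proof}

\begin{lem}\label{lem:open}
Suppose $\M$ is type A. Let $H\subseteq M^d\times M^m$ be closed and definable. Then there is a dense open definable $V\subseteq M^d$ such that $\pi:H|V\to V$ is an open map.
\end{lem}
\begin{proof}
The set $O:=\{(x,y,t):t>0,\ |y-y'|>t\text{ for all }y'\in H_x\}$ is open. Take $V$ such that $\cl(O)_x=\cl(O_x)$ for $x\in V$. Let $(x,y)\in H|V$ and $t>0$. Then $(y,t)\notin\cl(O_x)$, so $(x,y,t)\notin\cl(O)$. Thus $H_{x'}$ has a point within $t$ of $y$ for all $x'$ near $x$.
\end{proof}

\begin{lem}\label{lem:union}
Suppose $\M$ defines no Cantor set. Let $E\subseteq M$ be nowhere dense and definable, and let $(A_e)_{e\in E}$ be a definable family of nowhere dense subsets of $M$. Then $\bigcup_{e\in E}A_e$ is nowhere dense.
\end{lem}
\begin{proof}
By Lemma \ref{lem:cantor} and Proposition \ref{prop:baire}, $(\mathrm B)_1$ holds. Write $A(S):=\bigcup_{e\in E\cap S}A_e$. Let $K$ be the set of all $c$ such that $A(I)$ is somewhere dense for every open interval $I\ni c$. Then $K\subseteq\cl(E)$. By Lemma \ref{lem:pigeon}(1), $A(S)$ is nowhere dense whenever $S$ is compact, definable and disjoint from $K$.

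Suppose $K\ne\emptyset$. Then there are $c$ and $r>0$ with $K\cap[c-r,c+r]=\{c\}$. The set $A(\{e:s\le|e-c|\le r\})$ is nowhere dense for each $s>0$, and so is $A(\{c\})$. By $(\mathrm B)_1$, $A([c-r,c+r])$ is nowhere dense, contradicting $c\in K$. So $K=\emptyset$. Thus each $A([-r,r])$ is nowhere dense, and $(\mathrm B)_1$ finishes the proof.
\end{proof}

\section{Regular families}\label{sec:regular}

A \textbf{scale set} is a discrete definable $D\subseteq M_{>0}$ with infimum $0$. Scale sets play the part of the sequence sets of \cite{FH}.

\begin{lem}\label{lem:scale}
If some closed nowhere dense definable $X\subseteq M$ is not discrete, then there is a scale set.
\end{lem}
\begin{proof}
After a translation and a reflection, $0$ is a limit of positive points of $X$. Take the set of positive midpoints of bounded gaps of $X$.
\end{proof}

In this section and the next we fix a scale set $D$. Let $F\subseteq M^d\times M$ be definable, and set $F^{[2]}:=\{(x,y,y'):y,y'\in F_x\}$. For $\ep\in D$ set
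\[
Q_\ep:=\{(x,y,y')\in F^{[2]}:\dist(z,F_x)<\ep\text{ for all $z$ between $y$ and $y'$}\}.
\]
When $F_x$ is closed, the condition says that no gap of $F_x$ of length at least $2\ep$ separates $y$ from $y'$.

\begin{defn}
Let $V\subseteq M^d$ be open. We say $F$ is \textbf{regular over $V$} if
\begin{enumerate}
\item[(R1)] $F|V$ is closed in $V\times M$ and has nowhere dense fibers,
\item[(R2)] $\pi:F|V\to V$ is an open map, and
\item[(R3)] $Q_\ep|V$ is open and closed in $F^{[2]}|V$ for every $\ep\in D$.
\end{enumerate}
\end{defn}

These conditions are first-order and local on $V$. So there is a largest open set over which $F$ is regular, and it is definable uniformly in the parameters of $F$.

\begin{prop}\label{prop:regular}
Suppose $\M$ is type A. Every closed nowhere dense definable $F\subseteq M^d\times M$ is regular over a dense open definable set.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:fiber}(3) and \ref{lem:open}, (R1) and (R2) hold over some dense open definable $V_0$. By (R2), the set $\{(x,z):x\in V_0,\ \dist(z,F_x)\ge\ep\}$ is closed in $V_0\times M$. Quantifying over $z$ between $y$ and $y'$, we see that $Q_\ep|V_0$ is open in $F^{[2]}|V_0$. Since $D$ is discrete,
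\[
Q:=\{(x,y,y',\ep):x\in V_0,\ \ep\in D,\ (x,y,y')\in Q_\ep\}
\]
is locally closed. By Lemma \ref{lem:fiber}(2) there is a dense open definable $V\subseteq V_0$ such that $\cl(Q)_x=\cl(Q_x)$ for all $x\in V$.

Let $\ep\in D$ and let $(x,y,y')\in F^{[2]}|V$ lie in the closure of $Q_\ep$. Then $(y,y',\ep)\in\cl(Q_x)$. As $\ep$ is isolated in $D$, we get $(y,y')\in\cl((Q_\ep)_x)$. A gap of $F_x$ that separates $y$ from $y'$ also separates all nearby pairs of points of $F_x$. So no such gap has length at least $2\ep$, and $(x,y,y')\in Q_\ep$.
\end{proof}

\section{Uniformity of the Cantor-Bendixson rank over intervals}\label{sec:interval}

Over $\RR$ one can follow each gap of a regular family along the base, and we do so in Section \ref{sec:real}. In general there is no reason for this transport to be definable. We therefore compare fibers through clopen subsets of the base.

\begin{prop}\label{prop:constant}
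Let $F\subseteq M\times[-1,1]$ be definable and regular over an open interval $J$. Then $\rk(F_x)$ is the same for all $x\in J$.
\end{prop}
\begin{proof}
A \emph{window} is a set $I\times(a,b)$, where $I\subseteq J$ is an open interval and $a<b$ are elements of $M$ with $a,b\notin F_x$ for all $x\in I$. By (R1), the windows form a basis of $J\times M$. Call $H\subseteq F|J$ \emph{steady} if its fibers are closed and, for every window $I\times(a,b)$, the set $H_x\cap(a,b)$ is nonempty for all $x\in I$ or for none. A steady set $H$ is closed in $J\times M$, and $\pi:H\to J$ is open.

We show by induction on $\alpha$ that $\{(x,y):x\in J,\ y\in(F_x)^{(\alpha)}\}$ is steady. The proposition then follows by considering the window $J\times(-2,2)$. For finite $\alpha$ all sets below are definable, so Fact \ref{fact:dc} applies. For infinite $\alpha$ we have $M=\RR$ and use ordinary compactness and connectedness.

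Fix a window $I\times(a,b)$. The set of $x\in I$ for which $F_x$ meets $(a,b)$ is open by (R2). It is closed in $I$, because $(a,b)$ may be replaced by $[a,b]$. So it is empty or equal to $I$, which settles $\alpha=0$. Limit stages follow from the compactness of $[a,b]$.

For the successor step, let $H$ be the set at stage $\alpha$, and put $K_x:=H_x\cap(a,b)=H_x\cap[a,b]$ for $x\in I$. For $\ep,\eta\in D$ let
\[
S(\ep,\eta):=\{x\in I:(x,y,y')\in Q_\ep\setminus Q_\eta\text{ for some }y,y'\in K_x\}.
\]
By (R3), $Q_\ep\setminus Q_\eta$ is open and closed in $F^{[2]}$ over $I$. Since $\pi:H\to J$ is open, $S(\ep,\eta)$ is open. Since $H$ is closed, $S(\ep,\eta)$ is closed in $I$. So it is empty or equal to $I$. It remains to prove that for $x\in I$,
\begin{equation}\label{eq:acc}
K_x\text{ has a non-isolated point}\iff\forall\ep\in D\ \exists\eta\in D\ \ x\in S(\ep,\eta),
\end{equation}
because the right side does not depend on $x$.

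Suppose $K_x$ has a non-isolated point, and let $\ep\in D$. Take distinct $y,y'\in K_x$ with $|y-y'|<\ep$. Then $(x,y,y')\in Q_\ep$. Some gap of $F_x$ lies between $y$ and $y'$, so $(x,y,y')\notin Q_\eta$ for small $\eta\in D$.

Suppose instead that $K_x$ is discrete. Then the pairs of distinct points of $K_x$ form a compact discrete set. On this set the function $(y,y')\mapsto\max\{\dist(z,F_x):z\text{ between }y\text{ and }y'\}$ is positive and continuous, so it is bounded below by some $\ep\in D$. Thus $(x,y,y')\notin Q_\ep$ for distinct $y,y'\in K_x$. Since $(x,y,y)\in Q_\eta$ for all $y\in K_x$ and all $\eta$, we get $x\notin S(\ep,\eta)$ for all $\eta\in D$. This proves \eqref{eq:acc}.
\end{proof}

\section{Main theorem}\label{sec:main}

We first deduce the uniform bound from Theorem \ref{thm:rank}.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $A\subseteq M^{n+1}$ be definable. As $\M$ is noiseless and defines no Cantor set, Theorem \ref{thm:rank} provides a set $B$. By d-minimality and Fact \ref{fact:discrete}, $N:=\rk(B)$ is finite. So for every $x$, the set $A_x\setminus\inter(A_x)\subseteq\bd(A_x)$ is a union of $N$ discrete sets. By Fact \ref{fact:discrete} this property is first-order. It therefore transfers, formula by formula, to every structure elementarily equivalent to $\M$.
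\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
By Lemma \ref{lem:cantor}, $\M$ is type A. By noiselessness, each $\bd(A_x)$ is nowhere dense. If there is no scale set, then all these sets are discrete by Lemma \ref{lem:scale}, and $B=\{0\}$ works. So fix a scale set.

For a closed nowhere dense definable $X\subseteq M$, put $X^*:=\cl((X-X)\cap[-1,1])$. Since $X-X=\bigcup_{y\in X}(X-y)$, the set $X^*$ is nowhere dense by Lemma \ref{lem:union}. If $y\in X^{(\alpha)}$, then $0\in(X^*)^{(\alpha)}$. So $\rk(X)\le\rk(X^*)$. Replacing $A_x$ by $\bd(A_x)^*$, we may assume that every $A_x$ is a closed nowhere dense subset of $[-1,1]$.

We now argue by induction on $n$. For $n=0$ take $B=A$. Let $n\ge1$. For $u\in M^{n-1}$ consider $A_u\subseteq M\times M$, and let $V_u$ be the largest open subset of $M$ over which $A_u$ is regular.

We claim that $V_u$ is dense. By noiselessness, Lemma \ref{lem:fiber}(2) applies to $A_u$ with $d=1$. So $A_u$ agrees with $\cl(A_u)$ over a dense open set. In particular $\cl(A_u)$ is nowhere dense, and the claim follows from Proposition \ref{prop:regular}.

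Let $Z_u:=\{0\}\cup(M\setminus V_u)$. Let $E_u$ consist of $Z_u$, the midpoints of the bounded gaps of $Z_u$, and the point at distance $1$ from $Z_u$ in each unbounded gap. Then $E_u$ is nowhere dense and meets every gap of $Z_u$. By Lemma \ref{lem:union},
\[
C_u:=\cl\Big(\bigcup_{t\in E_u}A_{(u,t)}\Big)
\]
is a closed nowhere dense subset of $[-1,1]$. The family $(C_u)_{u\in M^{n-1}}$ is definable.

Let $t\in M$. Either $t\in E_u$, or $t$ lies in a gap of $Z_u$, over which $A_u$ is regular. By Proposition \ref{prop:constant}, in both cases there is $t'\in E_u$ with
\[
\rk(A_{(u,t)})=\rk(A_{(u,t')})\le\rk(C_u).
\]
The induction hypothesis for $(C_u)$ now gives the required set $B$.\qed

\section{Open cores}\label{sec:core}

We prove the two parts of Theorem \ref{thm:noise} in the same way. We exhibit a class of sets that contains the closed definable sets, is closed under the first-order operations, and has only quiet members in $M$. First we record the consequence for uniform bounds.

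\begin{proof}[Proof of Theorem \ref{thm:core}]
The hypothesis excludes Cantor sets, so $\M^\circ$ is noiseless by Theorem \ref{thm:noise}(1). If $X\subseteq M$ is definable in $\M^\circ$, then $\bd(X)$ is closed, definable and without interior. So $\bd(X)$ is a finite union of discrete sets, and $\M^\circ$ is d-minimal. It is also a definably complete expansion of $(M,<,+)$. Apply Theorem \ref{thm:uniform} to $\M^\circ$.
\end{proof}

\subsection{Structures without Cantor sets}
In this subsection $\M$ defines no Cantor set, and hence is type A.

\begin{lem}\label{lem:relative}
Every nonempty $\DS$ set $X\subseteq M^n$ has interior in $F:=\cl(X)$.
\end{lem}
\begin{proof}
Let $d\ge0$ be maximal such that some coordinate projection of $X$ to $M^d$ is somewhere dense. If $d=n$, use Lemma \ref{lem:fiber}(1). Otherwise permute coordinates so that this is the projection $\pi:M^d\times M^m\to M^d$. Let $Z_i$ be the closure of $\{(x,y_i):(x,y)\in X\}$. It is nowhere dense by the maximality of $d$. Let $L$ be the locally closed set $\{(x,y,y'):y,y'\in F_x,\ y\ne y'\}$. By Lemma \ref{lem:fiber} there is a dense open definable $V\subseteq M^d$ such that for $x\in V$, each $(Z_i)_x$ is nowhere dense, $F_x=\cl(X_x)$, and $\cl(L)_x=\cl(L_x)$.

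Take $x\in V\cap\pi(X)$. Then $F_x$ is a nonempty definable subset of $\prod_i(Z_i)_x$, so it has an isolated point $y$. To find one, choose $y_1$ isolated in the first projection of $F_x$, then $y_2$ isolated in the first projection of $(F_x)_{y_1}$, and so on. Now $(y,y)\notin\cl(L_x)$. Hence there are boxes $U\subseteq V$ around $x$ and $J$ around $y$ such that $U\times J\times J$ misses $L$. For $x'\in U$, the set $F_{x'}\cap J$ has at most one point. That point lies in $X_{x'}$, because $X_{x'}$ is dense in $F_{x'}$. Thus $F\cap(U\times J)\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}(1)]
We use a definable form of a classical notion of Hausdorff. Call a definable $A\subseteq M^n$ \emph{resolvable} if there is no nonempty closed definable $F$ in which both $A\cap F$ and $F\setminus A$ are dense. Equivalently, for every closed definable $F$, the boundary of $A\cap F$ in $F$ is nowhere dense in $F$.

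By the second description, the resolvable sets form a Boolean algebra containing the closed definable sets. They are closed under preimages by continuous definable maps $f:M^m\to M^n$. Indeed, if $f^{-1}(A)$ and its complement are dense in $F$, then $A$ and its complement are dense in $\cl(f(F))$.

Let $A\subseteq M^n\times M$ be resolvable. Let $F\subseteq M^n$ be nonempty, closed and definable, with $\pi(A)\cap F$ dense in $F$. Put $C:=\cl(A\cap(F\times M))$. Since $A$ is resolvable and dense in $C$, the interior $O$ of $A\cap C$ in $C$ is dense in $C$. The set $O$ is locally closed, so $\pi(O)$ is a $\DS$ set with closure $F$. By Lemma \ref{lem:relative} it has interior in $F$. So $F\setminus\pi(A)$ is not dense in $F$, and $\pi(A)$ is resolvable.

Hence every set definable in $\M^\circ$ is resolvable. Taking $F=M$, we see that the boundary of every such subset of $M$ is nowhere dense.
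\end{proof}

\subsection{Type A expansions of $(\RR,<,+)$}\label{sec:real}
In this subsection $M=\RR$ and $\M$ is type A. By Theorem \ref{thm:noise}(1) we may assume that $\M$ defines a Cantor set, and hence a scale set $D$. The continuous functions below need not be definable.

\begin{lem}\label{lem:lines}
Let $Z\subseteq\RR^d\times\RR$ be closed, nowhere dense and definable. Then there are a closed nowhere dense definable $Y\supseteq Z$ and a dense open definable $V\subseteq\RR^d$ such that $Y$ is regular over $V$, and every point of $V$ lies in arbitrarily small boxes $U\subseteq V$ with the following property:
\begin{enumerate}
\item[$(*)$] through each point of $U\times\RR$ passes the graph of a continuous function $U\to\RR$, and this graph is contained in $Y$ or disjoint from $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
If some nowhere dense definable subset of $\RR$ is unbounded, let $E$ be an unbounded closed nowhere dense definable set with $E=-E$. Otherwise let $E=\{0\}$. Put $Y:=Z\cup(\RR^d\times E)$, and take $V$ from Proposition \ref{prop:regular}.

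Suppose $E=\{0\}$. Then $Y_x$ is bounded for each $x\in V$. The sets $\{x\in V:Y_x\subseteq[-r,r]\}$ cover $V$ and are closed in $V$ by (R2). By the Baire category theorem the union of their interiors is dense, and we replace $V$ by this definable set. Now let $U\subseteq V$ be any box, chosen so small that $Y|U$ is bounded if $E=\{0\}$. Call a continuous function $U\to\RR$ \emph{free} if its graph misses $Y$. Fix $(x_0,t_0)\in U\times\RR$.

\emph{Case 1: $t_0\notin Y_{x_0}$.} If $t_0$ lies in an unbounded gap, then $E=\{0\}$. The functions $\max Y_x$ and $\min Y_x$ are then continuous on $U$ by (R1) and (R2), and a translate of one of them is free and passes through $(x_0,t_0)$.

So let $t_0$ lie in a bounded gap $(a_0,b_0)$. Choose $\ep\in D$ with $2\ep\le b_0-a_0$. Choose $e$ with $(a_0,b_0)\subseteq[-e,e]$ such that either $e\in E$ or $Y|U\subseteq U\times[-e,e]$. Let
\[
\Gamma:=\{(x,a,b):x\in U,\ (a,b)\subseteq[-e,e]\text{ is a gap of }Y_x,\ b-a\ge2\ep\}.
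\]
By (R1) and (R2), $\Gamma$ is closed in $U\times\RR^2$. So $\pi:\Gamma\to U$ is proper.

Let $(x_1,a_1,b_1)\in\Gamma$ and $c:=(a_1+b_1)/2$. By (R1) and (R2), for $x$ near $x_1$ the point $c$ lies in a bounded gap $(a(x),b(x))$ of $Y_x$, whose endpoints depend continuously on $x$. This gap lies in $[-e,e]$ by the choice of $e$. We have $(x_1,a_1,b_1)\notin Q_\ep$. So by (R3), $(x,a(x),b(x))\notin Q_\ep$ for $x$ near $x_1$, that is, $b(x)-a(x)\ge2\ep$. Every gap coded by a point of $\Gamma$ near $(x_1,a_1,b_1)$ contains $c$. Thus near this point $\Gamma$ is the graph of $x\mapsto(a(x),b(x))$.

So $\pi:\Gamma\to U$ is a proper local homeomorphism, and hence a covering map. As $U$ is simply connected, there is a continuous section $(a,b)$ over $U$ through $(x_0,a_0,b_0)$. For a suitable $\theta\in(0,1)$, the function $a+\theta(b-a)$ is free and passes through $(x_0,t_0)$.

\emph{Case 2: $t_0\in Y_{x_0}$.} Let $\mathcal F$ and $\mathcal G$ be the sets of free functions whose value at $x_0$ is less than $t_0$ and greater than $t_0$, respectively. Both are nonempty by Case 1. For $f\in\mathcal F$ and $g\in\mathcal G$, consider the set of $x\in U$ for which some $t\in Y_x$ satisfies $f(x)<t<g(x)$. It contains $x_0$ and is open by (R2). It is closed in $U$, since the strict inequalities may be replaced by weak ones. So it equals $U$.

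Hence $\tau^-:=\sup\mathcal F$ and $\tau^+:=\inf\mathcal G$ satisfy $\tau^-\le\tau^+$. Every free function belongs to $\mathcal F\cup\mathcal G$. By Case 1, the interval $(\tau^-(x),\tau^+(x))$ is therefore contained in $Y_x$, and so it is empty. Thus $\tau:=\tau^-=\tau^+$ is both lower and upper semicontinuous, and $\tau(x_0)=t_0$. Finally $\tau(x)\in Y_x$, because $Y_x$ is closed and meets $(f(x),g(x))$ for all $f\in\mathcal F$ and $g\in\mathcal G$.
\end{proof}

\begin{defn}
Let $Z\subseteq\RR^d\times\RR$ and let $U\subseteq\RR^d$ be open. A \textbf{$Z$-section} is a continuous map $s=(s_1,\dots,s_n):U\to\RR^n$ such that the graph of each $s_i$ is contained in $Z$. A set $A\subseteq\RR^n$ is \textbf{laminar} if for every $d\ge1$ and every closed nowhere dense definable $Z\subseteq\RR^{d+1}$ there is a dense open definable $V\subseteq\RR^d$ with the following property: for every open $U\subseteq V$ and every $Z$-section $s:U\to\RR^n$, the set $s^{-1}(A)$ is open and closed in $U$. We say that $V$ \textbf{works} for $A$ and $Z$.
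\end{defn}

\begin{lem}\label{lem:closedlam}
Every closed definable $A\subseteq\RR^n$ is laminar.
\end{lem}
\begin{proof}
Given $Z$, take $Y$ and $V$ from Lemma \ref{lem:lines}. The set $H:=\{(x,y):y\in A\cap(Y_x)^n\}$ is closed and definable. By Lemma \ref{lem:open} we may shrink $V$ so that $\pi:H|V\to V$ is open. It suffices to consider a $Z$-section $s$ on a box $U\subseteq V$ satisfying $(*)$, and to show that $s(x_0)\in A$ implies $s(x_1)\in A$ for all $x_0,x_1\in U$.

Let $\eta>0$. Since $Y_{x_1}$ is nowhere dense, $(*)$ gives continuous $f_i,g_i:U\to\RR$ with graphs disjoint from $Y$ such that
\[
s_i(x_1)-\eta<f_i(x_1)<s_i(x_1)<g_i(x_1)<s_i(x_1)+\eta.
\]
As $U$ is connected and the graph of $s_i$ lies in $Y$, we have $f_i<s_i<g_i$ on $U$. Consider the set of $x\in U$ such that $H_x$ meets $\prod_i(f_i(x),g_i(x))$. It contains $x_0$, and it is open because $\pi:H|V\to V$ is open. It is closed in $U$, because the intervals may be replaced by their closures. So it contains $x_1$, and $A$ has a point within $\eta$ of $s(x_1)$. Since $A$ is closed, $s(x_1)\in A$.
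\end{proof}

\begin{lem}\label{lem:projlam}
If $A\subseteq\RR^n\times\RR$ is laminar, then so is $\pi(A)\subseteq\RR^n$.
\end{lem}
\begin{proof}
Let $Z\subseteq\RR^{d+1}$ be closed, nowhere dense and definable. Then so is
\[
\widetilde Z:=\{(x,t,y)\in\RR^d\times\RR\times\RR:y\in Z_x\text{ or }y=t\}.
\]
Let $W\subseteq\RR^{d+1}$ work for $A$ and $\widetilde Z$. Apply Lemma \ref{lem:lines} to $Z\cup(\RR^{d+1}\setminus W)$ to obtain $Y$ and $V_1$. Let $V_2\subseteq\RR^d$ work for $A$ and $Y$. We show that $V_1\cap V_2$ works for $\pi(A)$ and $Z$.

It suffices to consider a $Z$-section $s:U\to\RR^n$ on a box $U\subseteq V_1\cap V_2$ satisfying $(*)$. Suppose $(s(x_0),t_0)\in A$. Let $\tau:U\to\RR$ be a function through $(x_0,t_0)$ as in $(*)$. We claim that $(s(x),\tau(x))\in A$ for all $x\in U$.

If the graph of $\tau$ lies in $Y$, then $(s,\tau)$ is a $Y$-section, and the claim holds by the choice of $V_2$. Otherwise the graph of $\tau$ is a connected subset of $W':=W\cap(U\times\RR)$. The map $(x,t)\mapsto(s(x),t)$ is a $\widetilde Z$-section on $W'$. So the preimage of $A$ under this map is open and closed in $W'$. It contains $(x_0,t_0)$, and hence the whole graph of $\tau$. This proves the claim. Thus $s^{-1}(\pi(A))$ is empty or equal to $U$.
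\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}(2)]
Directly from the definition, the laminar sets are closed under Boolean operations and under permuting, identifying and adding variables. By Lemmas \ref{lem:closedlam} and \ref{lem:projlam}, every set definable in $\M^\circ$ is laminar. Let $A\subseteq\RR$ be such a set, and let $V$ work for $A$ and the diagonal $Z\subseteq\RR^2$. The identity on $V$ is a $Z$-section. So $A\cap V$ is open and closed in $V$, and $\bd(A)$ lies in the nowhere dense set $\RR\setminus V$.
\end{proof}

\section{The role of addition}\label{sec:example}

The definitions of d-minimality and strong d-minimality make sense for expansions of $(\RR,<)$. The uniform bound of \cite{KPS} needs no group operation, but Theorem \ref{thm:uniform} does.

\begin{prop}
There is $A\subseteq\RR^2$ such that $(\RR,<,A)$ is d-minimal but not strongly d-minimal.
\end{prop}
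\begin{proof}
Let $S:=\{0\}\cup\{2^{-j}:j\in\NN\}$. Put $C_0:=\{0\}$ and $C_{k+1}:=C_k+S$. Each $C_k$ is compact and countable. Since $C_k\subseteq C_{k+1}'$, we have $0\in C_k^{(k)}$. Let
\[
\mathcal N_k:=(\RR,<,\{(x,y):y-x\in C_k\}).
\]
This is a reduct of $(\RR,<,+,\cdot,2^{\ZZ})$, so it is d-minimal by \cite{vdD}. Translations are automorphisms of $\mathcal N_k$. For each $k\in\NN$, transport $\mathcal N_k$ to $I_k:=(k,k+1)$ by an increasing homeomorphism, and let $A$ be the union of the transported relations. For $x\in I_k$, the fiber $A_x$ is homeomorphic to $C_k$. It has no interior and is not a union of $k$ discrete sets. So $(\RR,<,A)$ is not strongly d-minimal.

Let $X\subseteq\RR$ be definable in $(\RR,<,A)$ from parameters less than some $m\in\NN$. For $k\ge m$, the translations of $\mathcal N_k$, extended by the identity outside $I_k$, are automorphisms fixing the parameters. So $X\cap I_k$ is empty or equal to $I_k$.

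For each $k$, the structure $(\RR,<,A)$ is the ordered sum of its restrictions to $(-\infty,k]$, $I_k$ and $[k+1,\infty)$. By the Feferman-Vaught theorem \cite{FV}, the trace of a definable set on a summand is definable in that summand. So $X\cap I_k$ is definable in the copy of $\mathcal N_k$, and $X\cap(-\infty,0]$ is a finite union of points and intervals. The set $X\cap\NN$ is discrete. Therefore $X$ is the union of an open set and finitely many discrete sets.
\end{proof}

In this example the rank is constant on each $I_k$. The step of Section \ref{sec:main} that fails is the definable choice of one point from every $I_k$.

\end{document}
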